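\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\co}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathsf{s}}
\renewcommand{\t}{\mathsf{t}}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\Mr}{M_{\mathrm{reg}}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Aut}{Aut}

\title{Complex Polarizations of Lie Algebroids and Their Integration}
\author{Claude}
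\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hawkins proposed to quantize a Poisson manifold by polarizing its symplectic groupoid, and he found the infinitesimal form of the real polarizations. I find the infinitesimal form of all complex polarizations and prove an integration theorem. It gives a bijection whenever the core of the polarization has constant rank. In general it gives an exact criterion for integrability, and examples show that the criterion can fail even when there is no formal obstruction. As applications, the Poisson--Lie group $\mathrm{SU}(2)$ has a polarization, another integrable Poisson structure on $S^3$ has none, and the distribution that Hawkins associated to a K\"ahler--Poisson manifold need not have constant rank.
\end{abstract}

\maketitle

\section{Introduction}
Geometric quantization needs a polarization. In the approach of Hawkins \cite{haw}, a Poisson manifold $M$ is quantized by a convolution algebra of polarized sections over a symplectic groupoid integrating $M$. For convolution and adjoints to make sense, the polarization has to respect the groupoid product and inverse.

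Symplectic groupoids are seldom known explicitly, so one would like to recognize their polarizations from data on $M$. Hawkins did this for real polarizations. He left the complex case as the first of the open questions at the end of \cite{haw}. That case is the subject of this paper.

\subsection{Real Polarizations and Ideal Systems}
A real polarization of a Lie groupoid $\G$ is a foliation that is also a subgroupoid of $T\G$. It is shown in \cite[\S7]{haw} that this determines a foliation $B\subseteq TM$, a subbundle $K$ of the Lie algebroid $A$, and a flat $B$-connection $\nabla$ on $A/K$, compatible with the bracket and anchor. (There, $B$ and $K$ are called $\P_0$ and $\P_1$.) Jotz Lean and Ortiz \cite{j-o} call such a triple an infinitesimal ideal system. They proved that if $\G$ is $\s$-simply connected, then every one comes from a unique real polarization.

Crainic, Salazar and Struchiner \cite{css}, Drummond, Jotz Lean and Ortiz \cite{djo}, and Drummond and Egea \cite{d-e} have treated distributions that are not involutive. Complex infinitesimal ideal systems appear in work of Heuer and Jotz Lean \cite{h-j} on holomorphic Lie algebroids.

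All of this theory concerns subgroupoids of the tangent groupoid and their Lie algebroids. A complex polarization that is not real is never a subgroupoid, because inversion takes it to its complex conjugate. It may contain no unit vectors apart from $0$, so there is no Lie functor to apply to it. Moreover, its intersection with the source fibers can jump in rank.

\subsection{Complex Polarizations}
I will show that a complex polarization is nevertheless described by a triple $(B,K,\nabla)$, now made of complex subspaces that may jump from one orbit to another. The main new condition is that the anchor induces an isomorphism
\[
K/(K\cap\bar K)\longrightarrow B/(B\cap\bar B).
\]
The full list of conditions is Definition~\ref{def.pol}. Call a polarization \emph{regular} if $K$ has constant rank; this is the hypothesis under which the half-form bundle of \cite{haw} is defined. The main result, Theorem~\ref{main}, says the following.
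\begin{enumerate}
\item Every polarization of an $\s$-connected groupoid determines a polarization of its Lie algebroid, and can be recovered from it.
\item On an $\s$-simply connected groupoid, this is a bijection between regular polarizations.
\item An arbitrary polarization of the Lie algebroid determines, through a linear differential equation, a subspace of each complexified tangent space of the $\s$-simply connected groupoid. It is integrable if and only if these subspaces vary smoothly.
\end{enumerate}
Theorem~\ref{symplectic} is the version for symplectic groupoids and Poisson manifolds.

One would hope that the condition in (3) is always satisfied. It is not. The subspaces can be smooth near the units and discontinuous further away. They can also be discontinuous at the units, although their Taylor series along the units is smooth.

The infinitesimal description makes existence questions tractable. The Poisson--Lie group $\mathrm{SU}(2)$ is Hawkins' example of a manifold without real polarizations, and difficulties of this kind led Bonechi, Ciccoli, Qiu and Tarlini \cite{bcqt} to use singular ones for quantum homogeneous spaces. I construct a regular complex polarization of $\mathrm{SU}(2)$. In the other direction, I show that some integrable Poisson manifolds have no polarization at all.

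\subsection{Synopsis}
Section~\ref{Preliminaries} fixes notation. In Section~\ref{Algebroids}, I work out the linear algebra at a unit and define polarizations of Lie algebroids. Section~\ref{Integration} proves the integration theorem. Section~\ref{Poisson} specializes to Poisson manifolds and gives the obstruction to existence. Section~\ref{Examples} contains $\mathrm{SU}(2)$, the K\"ahler--Poisson manifolds, and the counterexamples to integration.

\section{Groupoid Preliminaries}
\label{Preliminaries}
For background, see \cite{mac}. Throughout, $\G$ is an $\s$-connected Lie groupoid over a connected manifold $M$. It need not be Hausdorff, but $M$ and the $\s$-fibers are. The product $\gamma\eta$ is defined when $\s\gamma=\t\eta$. I write $X\cdot Y$, $X^{-1}$, $\s X$ and $\t X$ for the operations of the complexified tangent groupoid $T_\co\G$, and $0_\gamma$ for the zero vector at $\gamma$.

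The Lie algebroid is $A=\ker T\s|_M$, with anchor $\#=T\t$. Its elements define the right and left invariant vectors
\[
a^R=a\cdot 0_\gamma,\qquad a^L=0_\gamma\cdot(a-\#a),
\]
and inversion takes $a^R$ to $-a^L$. Along the units, $T_\co\G$ is the bundle
\[
E:=T_\co M\oplus A_\co ,
\]
whose groupoid structure depends only on $A$:
\[
\s(v+a)=v,\qquad \t(v+a)=v+\#a,\qquad X\cdot Y=X+Y-\s X .
\]

Let $a\in\Gamma(M,A)$. Since $a^R$ is tangent to the $\s$-fibers, the bracket $[X,a^R]$ makes sense for a section $X$ of $T_\co\G$ that is only defined along one fiber $\s^{-1}(x)$. Likewise, $[u,\#a]$ and $[c,a]$ make sense for sections $u$ of $T_\co M$ and $c$ of $A_\co$ that are only defined along an orbit. The usual identities hold:
\begin{gather}
[c^R,a^R]=[c,a]^R,\qquad \s[X,a^R]=-a^R(\s X),\label{identities}\\
[X,(fa)^R]=(f\circ\t)\,[X,a^R]+(\t X)(f)\,a^R .\label{Leibniz}
\end{gather}
Here $\s X$ is a function with values in the fixed vector space $T_{\co,x}M$. I call $X$ \emph{projectable} if $\t X=u\circ\t$ for some $u$; in that case, $\t[X,a^R]=[u,\#a]\circ\t$.

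The flow of $a^R$ commutes with right multiplication. Hence, if $Y\in T_{\co,\eta}\G$ and $\s X$ is constantly equal to $\t Y$, then $X\cdot Y$ is a section along $\s^{-1}(\s\eta)$, and
\begin{equation}\label{translation}
[X\cdot Y,a^R]=[X,a^R]\cdot 0_\eta .
\end{equation}

\begin{definition}
A \emph{field} $\P$ is a family of complex subspaces $\P_\gamma\subseteq T_{\co,\gamma}\G$, with no continuity assumed. It is \emph{multiplicative} if $\P_\gamma\cdot\P_\eta=\P_{\gamma\eta}$ for all composable $\gamma,\eta$, and \emph{Hermitian} if $\P^{-1}=\bar\P$. A \emph{polarization} of $\G$ \cite{haw} is a multiplicative, Hermitian field that is a smooth, involutive subbundle. It is \emph{regular} if $\P\cap\ker T\s$ has constant rank. A polarization of a symplectic groupoid must also be Lagrangian.
\end{definition}

It will help to have a notion that imposes no regularity across the $\s$-fibers.
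\begin{definition}
A \emph{weak polarization} is a multiplicative field that is Hermitian along $M$ and restricts to a smooth subbundle over each $\s$-fiber.
\end{definition}

\section{Polarizations of Lie Algebroids}
\label{Algebroids}
\subsection{Linear Algebra}
Fix $x\in M$. The fiber of a weak polarization at $x$ is a subspace $\Pi\subseteq E_x$ with $\Pi\cdot\Pi=\Pi$ and $\Pi^{-1}=\bar\Pi$.

\begin{lem}\label{linear}
The formulas $B=\t\Pi$ and $K=\Pi\cap A_\co$ give a bijection from such subspaces to the pairs $B\subseteq T_{\co,x}M$, $K\subseteq A_{\co,x}$ for which $\#K\subseteq B$ and
\begin{equation}\label{iso}
\#:K/(K\cap\bar K)\longrightarrow B/(B\cap\bar B)\quad\text{is an isomorphism.}
\end{equation}
With $D:=B\cap\bar B$, the inverse is
\begin{equation}\label{Pi}
\Pi=D+K^R+\bar K^L .
\end{equation}
\end{lem}
\begin{proof}
Given $\Pi$, Hermiticity implies $\s\Pi=\bar B$ and $\Pi\cap\ker\t=\bar K^L$. If $u\in D$, then there are $Y,Z\in\Pi$ with $\s Y=u=\t Z$. Since $Y\cdot Z=Y+Z-u$ lies in $\Pi$, so does $u$. Every element of $\Pi$ is such a product, and
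\[
Y\cdot Z=u+(Y-u)+(Z-u),
\]
which proves \eqref{Pi}. Applying $\t$ gives $B=D+\#K$, so the map in \eqref{iso} is surjective. If $k\in K$ and $\#k\in D$, then $k^L=k-\#k\in\Pi\cap\ker\t$, so $k\in\bar K$. This is injectivity.

Conversely, given $B$ and $K$, define $\Pi$ by \eqref{Pi}. It is Hermitian, with $\t\Pi=B$ and $\s\Pi=\bar B$. If $Y,Z\in\Pi$ are composable, then $\s Y\in D\subseteq\Pi$, so $Y\cdot Z\in\Pi$. For $d\in D$, $k\in K$ and $l\in\bar K$,
\[
d+k^R+l^L=(d+k^R)\cdot(d+l^L),
\]
so $\Pi\cdot\Pi=\Pi$. Finally, if this vector lies in $A_\co$, then $\#l=d$. The conjugate of \eqref{iso} gives $l\in K$, and the vector equals $k+l\in K$.
\end{proof}

The last step also shows that
\begin{equation}\label{cancel}
c\in K+\bar K\ \text{ and }\ \#c\in B\quad\Longrightarrow\quad c\in K .
\end{equation}

\subsection{The Definition}
The conditions come in two groups. Those in the first group concern one orbit at a time.

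\begin{definition}\label{def.triple}
A \emph{triple} $(B,K,\nabla)$ on a Lie algebroid $A$ consists of subspaces $B_x$ and $K_x$ as in Lemma~\ref{linear}, for every $x\in M$, and linear maps
\[
\nabla_u:\Gamma(M,A_\co)\to A_{\co,x}/K_x,\qquad u\in B_x,
\]
which are linear in $u$ and satisfy $\nabla_u(fa)=f\nabla_ua+u(f)a$. Along each orbit $O$, the spaces $B$ and $K$ must form smooth bundles, $\nabla$ must be smooth, and for all $a,b\in\Gamma(M,A)$, $k\in\Gamma(O,K)$ and $u\in\Gamma(O,B)$:
\begin{enumerate}
\item[(T1)] $\nabla_{\#k}a\equiv[k,a]\pmod K$;
\item[(T2)] $L_au:=[\#a,u]+\#\nabla_ua$ is a section of $B$;
\item[(T3)] $\nabla_u[a,b]\equiv[\nabla_ua,b]+[a,\nabla_ub]+\nabla_{L_bu}a-\nabla_{L_au}b\pmod K$.
\end{enumerate}
\end{definition}
In (T2) and (T3), $\nabla_ua$ and $\nabla_ub$ stand for smooth representatives in $A_\co$. The choice is immaterial, by (T1) and $\#K\subseteq B$. These three identities are borrowed from the theory of multiplicative distributions \cite{css,djo}. They replace the conditions on parallel sections in \cite{haw,j-o}, because a flat connection along a complex distribution may have too few parallel sections.

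\begin{definition}\label{def.pol}
A \emph{polarization of $A$} is a triple with the three properties below.
\begin{enumerate}
\item[(P1)] The spaces \eqref{Pi} form a smooth subbundle $\Pi\subseteq E$, and for $X\in\Gamma(M,\Pi)$ and $a\in\Gamma(M,A)$, the section $\nabla_{\t X}a$ of $E/\Pi$ is smooth.
\end{enumerate}
This makes $\dim K$ upper semicontinuous, so it is locally constant on a dense open set. Let $\Mr$ be the largest such set. There, $B$, $K$ and $\nabla$ are smooth.
\begin{enumerate}
\item[(P2)] Over $\Mr$, $B$ is involutive, $\nabla$ annihilates the sections of $K$, and the resulting $B$-connection on $A_\co/K$ is flat.
\item[(P3)] Over $\Mr$, if $d$ is a real local section of $B$ and $a$ is a real section of $A$, then $\nabla_da-\overline{\nabla_da}\in K+\bar K$.
\end{enumerate}
The polarization is \emph{regular} if $\Mr=M$.
\end{definition}

The flow of any $\#a$ preserves the function $\dim K$, so $\Mr$ is a union of orbits. Note that $B\cap\bar B$ is allowed to jump, even for a regular polarization.

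\begin{example}
If $B=\bar B$ and $K=\bar K$, then \eqref{iso} is vacuous, $\Pi=B\oplus K$, and (P3) says that $\nabla$ is real. These are the real polarizations of \cite{haw}.
\end{example}
\begin{example}
For an involutive subbundle $\F\subseteq T_\co M$, take $A=TM$, $B=K=\F$, and the Bott connection. This corresponds to the polarization $\F\times\bar\F$ of $\Pair(M)$.
\end{example}

\section{Integration}
\label{Integration}
\subsection{A Flat Connection}
Let $(B,K,\nabla)$ be a triple on the Lie algebroid of $\G$. Over each $\s$-fiber there is a smooth vector bundle
\[
W:=\{X\in T_\co\G\mid \t X\in B\}\big/K^R .
\]
For $a\in\Gamma(M,A)$ and a section $X$ of $W$, define
\begin{equation}\label{connection}
\hn_aX:=[a^R,X]+(\nabla_{\t X}a)^R .
\end{equation}

\begin{lem}\label{flat}
Suppose that $(B,K,\nabla)$ meets all the requirements for a triple, except possibly \textup{(T3)}. Then \eqref{connection} is a connection on $W$, and it is flat if and only if \textup{(T3)} holds. If $X$ is a parallel local section, then $\s X$ is constant, and $X\cdot Y$ is parallel for any $Y\in T_\co\G$ with $\t Y=\s X$.
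\end{lem}
\begin{proof}
The operator $\hn_a$ satisfies the Leibniz rule with respect to $a^R$. By (T1), it preserves the sections of $K^R$. If $X$ projects to a section $u$ of $B$, then $\hn_aX$ projects to $L_au$. Such sections locally generate $W$, so by (T2), $\hn_a$ acts on $W$. By \eqref{Leibniz}, $\hn_{fa}=(f\circ\t)\hn_a$. The vectors $a^R$ span the tangent bundle of the fiber, so $\hn$ is a connection.

For $X$ projecting to $u$,
\[
\hn_a\hn_bX=[a^R,[b^R,X]]+\bigl([a,\nabla_ub]+\nabla_{L_bu}a\bigr)^R .
\]
By the Jacobi identity, the curvature $(\hn_a\hn_b-\hn_b\hn_a-\hn_{[a,b]})X$ equals
\begin{equation}\label{curvature}
\bigl([\nabla_ua,b]+[a,\nabla_ub]+\nabla_{L_bu}a-\nabla_{L_au}b-\nabla_u[a,b]\bigr)^R ,
\end{equation}
and its vanishing is (T3).

Finally, \eqref{identities} gives $\s\hn_aX=a^R(\s X)$. When $\s X$ is constant, \eqref{translation} gives $\hn_a(X\cdot Y)=(\hn_aX)\cdot0_\eta$, where $\eta$ is the base point of $Y$.
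\end{proof}

\begin{definition}
A triple satisfies the \emph{monodromy condition} on $\G$ if, for each $x\in M$, the holonomy of $\hn$ around every loop in $\s^{-1}(x)$ based at $x$ preserves $\Pi_x/K_x$.
\end{definition}
This is automatic if $\G$ is $\s$-simply connected.

\subsection{Weak Polarizations}
\begin{thm}\label{weak}
The weak polarizations $\P$ of $\G$ are in bijection with the triples that satisfy the monodromy condition. The correspondence is characterized by $\P|_M=\Pi$ and
\begin{equation}\label{ODE}
[Y,a^R]\equiv(\nabla_{\t Y}a)^R\pmod\P
\end{equation}
for all sections $Y$ of $\P$ along $\s$-fibers. Moreover, $\t\P_\gamma=B_{\t\gamma}$ and $\P\cap\ker T\s=K^R$.
\end{thm}
\begin{proof}
Let $\P$ be a weak polarization, and define $B$ and $K$ from $\Pi=\P|_M$ by Lemma~\ref{linear}. As in \cite{haw}, the equations $\P_\gamma=\Pi_{\t\gamma}\cdot\P_\gamma$ and $\Pi_{\t\gamma}=\P_\gamma\cdot\P_{\gamma^{-1}}$ imply $\t\P_\gamma=B_{\t\gamma}$. Likewise, $\s\P_\gamma=\bar B_{\s\gamma}$. Multiplying by zero vectors shows that
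\[
\P\cap\ker T\s=K^R,\qquad \P\cap\ker T\t=\bar K^L .
\]
Along $\s^{-1}(x)$, the image of $\s$ on $\P$ and the kernel of $\t$ on $\P$ therefore have constant dimension. So, $K^R$ and $\t^*B$ are smooth bundles there. The fiber submerses onto the orbit of $x$, so $K$ and $B$ are smooth along that orbit.

Given $u\in B_x$, choose a section $X$ of $\P$ along $\s^{-1}(x)$ such that $\s X$ is constant and $\t X(x)=u$. The value $X(x)$ can be any element of $\Pi_x$ with target $u$. By \eqref{identities}, $[X,a^R](x)\in A_{\co,x}$, and I define $\nabla_ua$ to be its class modulo $K_x$. To see that this is independent of $X$, suppose that $u=0$. The section $\gamma\mapsto0_\gamma\cdot X(x)$ of $\P$ commutes with $a^R$, by \eqref{translation}. It differs from $X$ by a section of $K^R$ that vanishes at $x$, and the bracket of such a section with $a^R$ lies in $K_x$ at $x$. So, $\nabla$ is well defined. Its Leibniz rule is \eqref{Leibniz}.

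Modulo $\P$, both sides of \eqref{ODE} at $\eta$ depend only on the vector $Y(\eta)$. Write this as $X(\t\eta)\cdot Y'$, with $X$ as above and $Y'\in\P_\eta$. Then $X\cdot Y'$ is a section of $\P$ through $Y(\eta)$, and \eqref{translation} proves \eqref{ODE}.

Equation \eqref{ODE} determines $\nabla$ and shows that it is smooth along orbits. Taking $Y=k^R$ gives (T1). Taking $Y$ projectable and applying $\t$ gives (T2). Thus $\hn$ is defined, and \eqref{ODE} says that $\P/K^R\subseteq W$ is parallel. For a section $X$ of $\P$, the curvature \eqref{curvature} consequently lies in $\P\cap\ker T\s=K^R$. Since $\t\P=B$, this proves (T3). Because $\P/K^R$ is parallel, the monodromy condition holds, and $\P$ is determined by the triple.

Conversely, take a triple that satisfies the monodromy condition. Define $\P$ along $\s^{-1}(x)$ by letting $\P/K^R$ be the parallel subbundle of $W$ that extends $\Pi_x/K_x$. Then \eqref{ODE} holds, $K^R\subseteq\P$, and $\t\P\subseteq B$. It only remains to prove multiplicativity.

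First, for any $\eta$ with target $x$,
\begin{equation}\label{unit}
\Pi_x\cdot\P_\eta=\P_\eta .
\end{equation}
Indeed, suppose that $Z\in\Pi_x$ and $Y\in\P_\eta$ are composable. Then $\s Z\in B\cap\bar B\subseteq\Pi$, so $Z-\s Z\in K$, and $Z\cdot Y=Y+(Z-\s Z)^R\in\P_\eta$. In the other direction, given $Y\in\P_\eta$, write $\t Y=d+\#k$ with $d\in D$ and $k\in K$. Then $Y=(d+k^R)\cdot(Y-k^R)$.

Now let $\s\gamma=x$. Choose a path from $x$ to $\gamma$ in $\s^{-1}(x)$, and multiply it by $\eta$ to get a path from $\eta$ to $\gamma\eta$. Modulo $K^R$, transport along the first path is an isomorphism $\Pi_x\to\P_\gamma$, $Z\mapsto X$, which preserves sources. By Lemma~\ref{flat}, transport along the second path takes $Z\cdot Y$ to $X\cdot Y$. It therefore takes the two sides of \eqref{unit} to $\P_\gamma\cdot\P_\eta$ and $\P_{\gamma\eta}$, modulo $K^R$. Both of these spaces contain $K^R$, so they are equal.
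\end{proof}

\subsection{Smoothness, Hermiticity, and Involutivity}
In the next three lemmas, $\P$ is a weak polarization with triple $(B,K,\nabla)$. I will say that $\nabla$ \emph{extends} if there is a smooth connection $\widetilde\nabla$ on $A_\co$ with $\nabla_ua\equiv\widetilde\nabla_ua$ modulo $K$, for all $u\in B$.

If (P1) holds and $K$ has constant rank, then $\nabla$ extends. To see this, take any connection on $A_\co$. Its difference from $\nabla$ is a smooth bundle map $B\otimes A_\co\to A_\co/K$, which can be lifted to $T_\co M\otimes A_\co\to A_\co$.

\begin{lem}\label{smooth}
If $\Pi$ is smooth and $\nabla$ extends, then $\P$ is smooth.
\end{lem}
\begin{proof}
With $\widetilde\nabla$ in place of $\nabla$, formula \eqref{connection} defines a connection along the $\s$-fibers on the whole bundle $T_\co\G$, and this is smooth on $\G$. By \eqref{ODE}, its parallel transport preserves $\P$. For $\gamma$ near any given point, we can choose paths from $\s\gamma$ to $\gamma$ that lie in $\s$-fibers and depend smoothly on $\gamma$. Transporting a local frame of $\Pi$ along these paths gives a smooth local frame of $\P$.
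\end{proof}

\begin{lem}\label{Hermitian}
Suppose that $\P$ is smooth and $K$ has locally constant rank. Then $\P$ is Hermitian if and only if \textup{(P3)} holds.
\end{lem}
\begin{proof}
The field $\P':=\bar\P^{-1}$ is a smooth weak polarization with the same $\Pi$. Its triple is $(B,K,\nabla')$ for some $\nabla'$. By Theorem~\ref{weak}, $\P$ is Hermitian if and only if $\nabla'=\nabla$.

Let $d$ and $a$ be as in (P3), and let $c$ and $c'$ represent $\nabla_da$ and $\nabla'_da$. Since $d$ is a section of $\Pi$, it extends locally to a section $X$ of $\P$. Then $\inv_*\bar X$ is a section of $\P'$ that also extends $d$. Apply \eqref{ODE} to both sections, and then invert and conjugate the second equation. Along $M$, this gives
\[
[X,a^R]\equiv c^R,\qquad [X,a^L]\equiv(\bar c')^L\pmod\Pi .
\]
The vector fields $X$ and $a^R-a^L$ are tangent to $M$, so their bracket is too. Subtracting and projecting from $E$ to $A_\co$ therefore shows that
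\begin{equation}\label{cc}
c-\bar c'\in K+\bar K .
\end{equation}
If $\nabla'=\nabla$, then this is (P3).

Conversely, (P3) and \eqref{cc} imply $c-c'\in K+\bar K$. Both triples satisfy (T2), so $\#(c-c')\in B$, and \eqref{cancel} gives $c-c'\in K$. Thus $\nabla_d=\nabla'_d$. By (T1), $\nabla$ and $\nabla'$ also agree in the directions $\#K$. On the dense open set where $D$ has locally constant rank, $B=D+\#K$ is spanned by these two kinds of directions. By continuity, $\nabla=\nabla'$.
\end{proof}

\begin{lem}\label{involutive}
Suppose that $\P$ is smooth and Hermitian and $K$ has locally constant rank. Then $\P$ is involutive if and only if \textup{(P2)} holds.
\end{lem}
\begin{proof}
Let $\Phi(X,Y)$ be the class of $[X,Y]$ modulo $\P$; this is a tensor on $\P$. By \eqref{ODE}, $\Phi$ vanishes on $K^R\times\P$ if and only if $\nabla$ annihilates the sections of $K$. Local sections of $B$ lift to projectable sections of $\P$, so $\Phi=0$ implies that $B$ is involutive. For either direction of the proof, we may thus assume that $B$ is involutive and that $\nabla$ is a $B$-connection on $A_\co/K$. Let $\mathcal R$ be its curvature.

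Now $\Phi$ is a form on $\P/K^R$ with values in the quotient of $W$ by $\P/K^R$, and $\hn$ induces connections on both of these bundles. Let $X$ and $Y$ be sections of $\P$ that project to $u$ and $v$. Choosing smooth representatives, write
\[
[a^R,X]=X'-(\nabla_ua)^R,\qquad [a^R,Y]=Y'-(\nabla_va)^R ,
\]
where $X'$ and $Y'$ are sections of $\P$ that represent $\hn_aX$ and $\hn_aY$. The Jacobi identity and \eqref{ODE} give, modulo $\P$,
\[
[a^R,[X,Y]]\equiv[X',Y]+[X,Y']+(\nabla_v\nabla_ua-\nabla_u\nabla_va)^R .
\]
Adding $(\nabla_{[u,v]}a)^R$ to both sides, this becomes
\[
(\hn_a\Phi)(X,Y)=-\bigl(\mathcal R(u,v)a\bigr)^R .
\]
Since $\P\cap\ker T\s=K^R$, we see that $\Phi=0$ implies $\mathcal R=0$.

If $\mathcal R=0$, then $\Phi$ is parallel, so it is enough to show that it vanishes along $M$. It vanishes when either argument lies in $K^R$, and by Hermiticity, when either lies in $\bar K^L$. By \eqref{Pi}, only $D\times D$ remains. Where $D$ has locally constant rank, it is an involutive subbundle of $T_\co M$ contained in $\P$, so $\Phi$ vanishes on $D\times D$. Such points are dense in $M$.
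\end{proof}

\subsection{The Correspondence}
\begin{thm}\label{main}
Let $\G$ be an $\s$-connected Lie groupoid with Lie algebroid $A$.
\begin{enumerate}
\item The triple of a polarization $\P$ of $\G$ is a polarization of $A$, and it determines $\P$.
\item A polarization of $A$ arises in this way if and only if it satisfies the monodromy condition and its weak polarization is smooth.
\item The smoothness is automatic if $\nabla$ extends, and in particular if the polarization of $A$ is regular.
\end{enumerate}
Consequently, if $\G$ is $\s$-simply connected, then the regular polarizations of $\G$ are in bijection with the regular polarizations of $A$.
\end{thm}
\begin{proof}
If $\P$ is a polarization, then Theorem~\ref{weak} gives a triple that determines it and satisfies the monodromy condition. Equation \eqref{ODE} along $M$ gives (P1). Lemmas \ref{Hermitian} and \ref{involutive}, applied to the subgroupoid $\s^{-1}(\Mr)$, give (P3) and (P2).

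Conversely, suppose that the weak polarization $\P$ of a polarization of $A$ exists and is smooth. By the same lemmas, it is Hermitian and involutive over $\s^{-1}(\Mr)$. This set is dense, so $\P$ is Hermitian and involutive everywhere.

Part (3) is Lemma~\ref{smooth}. The two notions of regularity agree because $\P\cap\ker T\s=K^R$.
\end{proof}

The derivation of (P1)--(P3) only used smoothness and involutivity near $M$. Thus a Hermitian weak polarization that is smooth and involutive near $M$ still gives a polarization of $A$.

Since $\dim K$ is constant along orbits, the transitive case needs no regularity assumption.
\begin{cor}
If $\G$ is transitive and $\s$-simply connected, then all polarizations of $\G$ are in bijection with all polarizations of its Lie algebroid.
\end{cor}

\section{Poisson Manifolds}
\label{Poisson}
\subsection{The Lagrangian Condition}
Let $(\Sigma,\omega)$ be an $\s$-connected symplectic groupoid over $(M,\pi)$. Its Lie algebroid is $T^*M$, and I choose signs so that
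\[
\omega(a^R,X)=\langle a,\t X\rangle,\qquad \langle b,\#a\rangle=\pi(a,b) .
\]
It follows that $\omega(a^L,X)=\langle a,\s X\rangle$ and $\mathcal L_{a^R}\omega=\t^*da$. Recall also that $M\subset\Sigma$ is Lagrangian.

\begin{definition}
A \emph{polarization of a Poisson manifold} $M$ is a polarization of the Lie algebroid $T^*M$ such that $K=B^\perp$ and $\nabla$ is torsion-free:
\begin{equation}\label{torsion}
\langle\nabla_ua,v\rangle-\langle\nabla_va,u\rangle=da(u,v)
\end{equation}
for all $x\in M$, $u,v\in B_x$ and $a\in\Omega^1(M)$.
\end{definition}
This extends the real definition in \cite{haw}.

\begin{thm}\label{symplectic}
A weak polarization of $\Sigma$ is Lagrangian if and only if $K=B^\perp$ and \eqref{torsion} holds. Hence Theorem~\ref{main} holds for polarizations of the symplectic groupoid $\Sigma$ and of the Poisson manifold $M$.
\end{thm}
\begin{proof}
By \eqref{Pi}, $\Pi$ is isotropic if and only if $K\subseteq B^\perp$. Its dimension is $\dim K+\dim B$, so it is Lagrangian if and only if $K=B^\perp$. In that case, $\omega$ descends to $W$. For sections $X$ and $Y$ of $W$ with targets $u$ and $v$,
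\[
a^R\bigl(\omega(X,Y)\bigr)-\omega(\hn_aX,Y)-\omega(X,\hn_aY)
=da(u,v)-\langle\nabla_ua,v\rangle+\langle\nabla_va,u\rangle .
\]
If $\P$ is isotropic, then taking $X$ and $Y$ in $\P$ gives \eqref{torsion}. If \eqref{torsion} holds, then $\omega$ is parallel, so $\P$ is Lagrangian because $\Pi$ is.
\end{proof}

\subsection{An Obstruction}
Suppose that $\pi$ vanishes at $x$ and that the Lie algebra $\g=T^*_xM$ is simple. Hawkins showed that a real polarization with a geodesically complete connection then forces $M\cong\g^*$. The next result allows any polarization, at the price of an assumption on the rank of $\pi$.

Let $r$ be the maximal rank of the Lie--Poisson structure on $\g^*$. The assumption is that $\rk\pi\le r$ near $x$. This holds if $\dim\g=3$, or if $\pi$ is linearizable at $x$. By Conn's linearization theorem \cite{conn}, it therefore holds whenever $\g$ is compact.

\begin{thm}\label{obstruction}
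Under these assumptions, $M$ has a polarization if and only if it has an atlas of Poisson charts in $\g^*$ whose transition maps are locally in $\Aut(\g)$. In that case, every polarization of $M$ is real, $\pi$ is linearizable at $x$, and $M$ is not compact.
\end{thm}
\begin{proof}
Given such an atlas, let $B=T_\co M$, $K=0$, and let $\nabla$ be the flat connection of the charts. This is a polarization, because locally it is the triple of the vertical polarization of $T^*G$, for $G$ a group integrating $\g$.

Now take any polarization of $M$. The anchor vanishes at $x$, so $K_x=\bar K_x$ by \eqref{iso}, and $K_x$ is an ideal by (T1). Thus $K_x$ is $\g_\co$ or $0$.

Suppose that $K_x=\g_\co$. Then $B_x=0$ and $\Pi_x=T^*_{\co,x}M$. Near $x$, $\Pi$ is therefore a graph $\{\xi+S\xi\}$, where $S:T^*_\co M\to T_\co M$ is smooth and vanishes at $x$. In this neighborhood $D=0$, so by \eqref{Pi}, every covector is a sum $k+l$ with $k\in K$ and $l\in\bar K$, and $S(k+l)=-\#l$. Both $K$ and $\bar K$ are $\pi$-isotropic, because $\#K\subseteq B=K^\perp$. Hence the bilinear form $\sigma(\xi,\xi'):=-\langle\xi',S\xi\rangle$ satisfies
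\[
\sigma(k+l,k'+l')=\pi(l,k'),\qquad \sigma(\xi,\xi')-\sigma(\xi',\xi)=\pi(\xi,\xi') .
\]
Also, $\#K\cap\#\bar K\subseteq D=0$, so $\rk\sigma=\dim\#\bar K=\frac12\rk\pi\le\frac r2$.

Let $\sigma_\lambda$ be the derivative of $\sigma$ at $x$ in the direction $\lambda\in T_xM=\g^*$. It is a limit of rescaled values of $\sigma$, so $\rk\sigma_\lambda\le\frac r2$, and
\[
\sigma_\lambda(a,b)-\sigma_\lambda(b,a)=\lambda([a,b]) .
\]
The intersection of the left and right kernels of $\sigma_\lambda$ has codimension at most $r$, and it lies in the kernel of the form $\lambda([\,\cdot\,,\cdot\,])$. For generic $\lambda$, the latter kernel has codimension $r$, so the two spaces are equal. If the Killing form is used to identify $\g^*$ with $\g$, then this kernel contains $\lambda$. Therefore
\[
\sigma_\lambda(\lambda,b)=\sigma_\lambda(b,\lambda)=0
\]
for generic $\lambda$, and by continuity for all $\lambda$. This means that the trilinear form $\sigma_\lambda(a,b)$ is totally antisymmetric. So, $\sigma_\lambda(a,b)=\frac12\lambda([a,b])$, which has rank $r$ for generic $\lambda$. This is a contradiction.

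Hence $K_x=0$. The set where $K=0$ is open by semicontinuity. It is also the set where $\Pi=T_\co M$, so it is closed. Thus $K=0$ and $B=T_\co M$ everywhere, and $\nabla$ is a real, flat, torsion-free connection. By (T3), the bracket of two parallel $1$-forms is parallel.

The rest follows the real case in \cite{haw}. On the universal cover $\widetilde M$, the affine functions that vanish at a chosen lift of $x$ are closed under the Poisson bracket, and form a copy of $\g$. They define an affine Poisson local diffeomorphism $\widetilde M\to\g^*$. The deck transformations induce affine Poisson automorphisms of $\g^*$. These fix the origin, which is the only zero of the Poisson structure, so they lie in $\Aut(\g)$. This gives the atlas.

Finally, $\Aut(\g)$ preserves the Killing form, so Lebesgue measure and the Euler vector field both descend to $M$. That vector field has constant nonzero divergence, which is impossible on a compact manifold. (This last argument is familiar for affine manifolds \cite{fgh}.)
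\end{proof}

\begin{cor}
There is an integrable Poisson structure on $S^3$ such that no symplectic groupoid integrating it has a polarization, real or complex.
\end{cor}
\begin{proof}
Take $\mathfrak{su}(2)^*=\R^3$ with $\{x_i,x_j\}=\epsilon_{ijk}x_k$. In the inverted coordinates $y=x/|x|^2$, the bracket is $\{y_i,y_j\}=|y|^2\epsilon_{ijk}y_k$, so it extends smoothly to $S^3$.

By \cite{c-f}, a Poisson manifold is integrable if and only if its monodromy groups are locally uniformly discrete. Here the monodromy groups are trivial at the two zeros. Elsewhere, they are generated by the differential of the symplectic area of the spherical leaves. That area is $4\pi|x|=4\pi/|y|$, and its differential is bounded away from zero on both $0<|x|\le1$ and $0<|y|\le1$. So, this structure is integrable.

Theorem~\ref{obstruction} applies at $x=0$, and $S^3$ is compact. So, the Poisson manifold has no polarization, and by Theorem~\ref{symplectic}, neither has any groupoid integrating it.
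\end{proof}

\section{Examples}
\label{Examples}
\subsection{Leafwise Polarizations}
Let $\Sigma$ integrate $M$, and let $\F$ be a choice of smooth complex Lagrangian distribution on each symplectic leaf. Define
\[
\P^\F:=\{X\in T_\co\Sigma\mid \t X\in\F,\ \s X\in\bar\F\} .
\]
For each leaf $O$, the homomorphism $(\t,\s):\s^{-1}(O)\to\Pair(O)$ is a surjective submersion, and $\P^\F$ is the inverse image of $\F\times\bar\F$. Hence $\P^\F$ is a Hermitian weak polarization of dimension $\dim M$. It is Lagrangian, because $\omega$ restricts on $\s^{-1}(O)$ to the difference of the two pull-backs of the symplectic form of $O$. Its triple has $B=\F$ and $K=\F^\perp$, and since $\#K=B$, (T1) determines $\nabla$.

If $\pi$ has constant rank and $\F$ is a smooth involutive subbundle of $T_\co M$, then $\P^\F$ is a regular polarization.

\subsection{The Poisson--Lie Group $\mathrm{SU}(2)$}
Write $\mathrm{SU}(2)$ as the sphere $|\alpha|^2+|\beta|^2=1$ in $\co^2$. Up to scale, its Poisson--Lie structure is
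\[
\{\alpha,\beta\}=i\alpha\beta,\quad \{\alpha,\bar\beta\}=i\alpha\bar\beta,\quad \{\beta,\bar\beta\}=0,\quad \{\alpha,\bar\alpha\}=-2i|\beta|^2 .
\]
Like every Poisson--Lie group, this is integrable \cite{l-w}.

\begin{prop}
The $\s$-simply connected symplectic groupoid of $\mathrm{SU}(2)$ has a regular polarization.
\end{prop}
\begin{proof}
The set $\beta\ne0$ is a product of the symplectic disc $|\alpha|<1$ with the circle of values of $\arg\beta$. Write $\alpha=\rho e^{i\varphi}$, and choose a smooth real function $\chi(\rho)$ that equals $1$ near $\rho=0$ and $0$ near $\rho=1$. On each disc, let $\F$ be spanned by
\[
\partial_\varphi-i\chi(\rho)\rho\,\partial_\rho .
\]
Near $\alpha=0$, this is the span of $\partial/\partial\bar\alpha$, so $\F$ extends smoothly there. Having rank one, it is involutive and Lagrangian. It therefore gives a regular polarization of the Poisson manifold $\beta\neq0$.

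Near the circle $\beta=0$, use $\varphi$ and $\beta$ as coordinates. The brackets are $\{\varphi,\beta\}=\beta$ and $\{\beta,\bar\beta\}=0$. Here $B$ is spanned by $\partial_\varphi$, and $K$ by $d\beta$ and $d\bar\beta$. Since $[d\beta,d\varphi]=-d\beta\in K$, (T1) shows that $d\varphi$ is parallel. So, $B$, $K$ and $\nabla$ all extend smoothly across the circle. They are real near it, so \eqref{iso} holds and $\Pi=B\oplus K$ is smooth. The other conditions hold by continuity. Now apply Theorem~\ref{symplectic}.
\end{proof}

The argument against real polarizations in \cite{haw} ends with the fact that a disc has no real line field tangent to its boundary. Complex line fields have no such obstruction.

\subsection{K\"ahler--Poisson Manifolds}
Let $M$ have a complex structure whose local holomorphic functions Poisson commute, and let $T^{0,1}$ be its antiholomorphic tangent bundle. Hawkins considers the field
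\[
\mathcal H:=\{X\in T_\co\Sigma\mid \t X\in T^{0,1},\ \s X\in T^{1,0}\} .
\]
He proves that it is a polarization if it has constant rank, and leaves open whether the rank can jump.

The symplectic leaves are complex submanifolds, and their antiholomorphic tangent bundles form a leafwise Lagrangian distribution $\F$. Clearly $\P^\F\subseteq\mathcal H$. At a unit, there is exactly one vector in $\mathcal H$ with any given component in $T^*_\co M$, so $\dim\mathcal H=\dim M$ there. By semicontinuity, $\mathcal H=\P^\F$ near $M$, where it is smooth and involutive. So, every K\"ahler--Poisson manifold has a polarization as a Poisson manifold, and $\P^\F$ is the only candidate for its integration.

\begin{example}
\emph{The rank of $\mathcal H$ can jump.} The unit imaginary quaternions $\zeta\in S^2$ define complex structures $J_\zeta$ on $\R^4$. Let $V_\zeta\subset\co^4$ be the $-i$ eigenspace of $J_\zeta$. Then
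\begin{equation}\label{twistor}
\bar V_\zeta=V_{-\zeta},\qquad V_\zeta\cap V_{\zeta'}=0\quad\text{for }\zeta\ne\zeta' .
\end{equation}
The twistor space $M=S^2\times\T^4$ is a complex manifold \cite{ahs}, whose complex structure at $(\zeta,w)$ is the sum of that of $S^2$ and $J_\zeta$. The symplectic structure of $S^2$ and the zero structure on $\T^4$ make $M$ a compact K\"ahler--Poisson manifold, integrated by $\Pair(S^2)\times T^*\T^4$. Over $(\zeta,\zeta')\in\Pair(S^2)$,
\[
\dim\mathcal H=6+\dim(V_\zeta\cap\bar V_{\zeta'}) .
\]
This is $8$ if $\zeta'=-\zeta$, and $6$ otherwise. In this case, the smaller field $\P^\F$ is still a polarization.
\end{example}

\begin{example}
\emph{A polarization of a Poisson manifold need not integrate.} Let $M=\co^2$, with coordinates $p$ and $q$ and the real Poisson structure
\[
\pi=q\,\partial_p\wedge\partial_q+\bar q\,\partial_{\bar p}\wedge\partial_{\bar q} .
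\]
This is the dual of the Lie algebra of affine maps of $\co$. Its $\s$-simply connected groupoid is the action groupoid $\co^4$, with
\[
\s(u,v,p,q)=(p,q),\qquad \t(u,v,p,q)=(p+vq,e^uq) .
\]
Give $M$ the new complex structure whose holomorphic coordinates are $p$ and $\bar p+\bar q$. These commute, so $M$ is K\"ahler--Poisson.

Over the open leaf $q\ne0$, $\P^\F=\mathcal H$. This is annihilated by $\t^*dp$ and $\s^*d(p+q)$, and hence by their difference,
\[
(v-1)\,dq+q\,dv .
\]
So, where $v=1$ and $q\neq0$, it is annihilated by $dv$. Where $q=0$, the leaves are points, and $\P^\F$ is the complexified tangent space of the isotropy group, which contains $\partial_v$. Thus $\P^\F$ is discontinuous at $v=1$, $q=0$. By Theorem~\ref{main}, the polarization does not integrate, although $\P^\F$ is smooth near the units.
\end{example}

\subsection{No Formal Obstruction}
Integration can even fail arbitrarily close to the units, without any sign of this in the Taylor series.

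\begin{prop}\label{formal}
There is an $\s$-simply connected groupoid and a polarization of its Lie algebroid whose weak polarization $\P$ has both of the following properties.
\begin{enumerate}
\item There is a smooth subbundle of $T_\co\G$ that equals $\P$ on a neighborhood of $\Mr$ in $\G$, and on the whole of every $\s$-fiber over $M\setminus\Mr$.
\item $\P$ is discontinuous at every point of $M\setminus\Mr$, and this set is not empty.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f(z)=e^{-1/z^2}$, with $f(0)=0$. Let $M=\R\times\R\times\R^4$. Let $\G$ have coordinates $\tau,\tau',z\in\R$ and $y,w\in\R^4$, with
\[
\s=(\tau',z,w),\qquad \t=(\tau,z,w+f(z)y) .
\]
This is the product of $\Pair(\R)$ with an action groupoid of $\R^4$. Write $V(\theta):=V_{(\cos\theta,\sin\theta,0)}$. Let $\P$ consist of the vectors that only have components $(\dot y,\dot w)$, and that satisfy
\begin{align*}
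\dot w+f(z)\dot y\in V(\tau/z),\quad \dot w&\in\bar V(\tau'/z) &&\text{if } z\ne0,\\
\dot w&=0 &&\text{if } z=0 .
\end{align*}
Where $z\ne0$, $\G$ is a family of pair groupoids and $\P$ is a polarization of the form $\F\times\bar\F$. Where $z=0$, $\P$ is the tangent bundle of the isotropy groups. So, $\P$ is a weak polarization. The dimension of $K$ is $2$ for $z\neq0$, and $4$ for $z=0$.

For $|\theta-\theta'|<\pi$, \eqref{twistor} allows us to define the projection $\Psi(\theta,\theta')$ onto $\bar V(\theta')$ along $V(\theta)$. Let $\chi$ be a bump function supported in $[-1,1]$ and equal to $1$ near $0$. By periodicity, all derivatives of $\chi(\theta-\theta')\Psi(\theta,\theta')$ are bounded. Since $f$ vanishes to infinite order at $0$, the equation
\[
\dot w=-f(z)\,\chi\Bigl(\frac{\tau-\tau'}z\Bigr)\Psi\Bigl(\frac\tau z,\frac{\tau'}z\Bigr)\dot y ,
\]
read as $\dot w=0$ when $z=0$, defines a smooth subbundle. It equals $\P$ where $z=0$, and where $(\tau-\tau')/z$ is small. By \eqref{ODE}, the triple of $\P$ therefore satisfies (P1). We have $\Mr=\{z\neq0\}$, so (P2) and (P3) hold as well. This proves (1).

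If $z\neq0$ and $\tau=\tau'+\pi z$, then $V(\tau/z)=\bar V(\tau'/z)$, so $\P$ contains nonzero vectors with $\dot y=0$. Such points approach every unit with $z=0$, where $\P$ is given by $\dot w=0$. This proves (2).
\end{proof}

\section{Outlook}
Regular polarizations can now be constructed and classified on the Poisson manifold itself, whether they are real or complex. Singular polarizations are also determined there, but the test for their integrability involves solving \eqref{ODE}. Proposition~\ref{formal} shows that, in the smooth category, this test cannot be replaced by smoothness of the Taylor series along the units. Several questions remain.

Can the assumption on the rank be dropped from Theorem~\ref{obstruction}? I have not been able to do so for general noncompact $\g$.

Which compact Poisson--Lie groups have polarizations? The construction for $\mathrm{SU}(2)$ relies on the structure being linear near its zeros, and I do not know the answer in higher rank.

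Finally, I have not constructed any algebras here. The polarization of $\mathrm{SU}(2)$ is regular, but it is not strongly admissible in the sense of \cite{haw}, because its real part jumps. It is a natural test case for extending the definition of polarized convolution, where the expected answer is the quantum group $\mathrm{SU}_q(2)$.

\end{document}
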